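# Multipole sums for circular binaries: Can post-Newtonian corrections of finite order change the radius of convergence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The luminosity of a circular binary is a sum over multipoles, each with its own post-Newtonian (PN) expansion in the orbital velocity $v$. At leading order in each multipole, the sum is known to converge for $v<v_*=4/[\mathrm e(1+\sqrt{1-4\eta})]$, where $\eta$ is the symmetric mass ratio. For a test mass this has been extended to corrections of relative order $v^3$. We keep corrections through $v^k$, with $k$ arbitrary. For a test mass orbiting a Schwarzschild black hole we prove that the sum converges if and only if $v<2/\mathrm e$, for every $k$. For arbitrary masses we prove that the radius remains $v_*$ when the moments are dressed with conservative near-zone corrections of any order and with the standard tail factor. We also show that the $l$th root of a test-mass multipole has a large-$l$ limit at every PN order, and we give that limit in closed form. For $m=l$ the limiting series converges absolutely up to the light ring and no further.

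## 1. Introduction

Templates for inspiralling compact binaries depend on the gravitational-wave luminosity $\dot E$, which drives the orbital phase. The luminosity is calculated as a PN expansion in $v=(M\Omega)^{1/3}$, where $M$ is the total mass, $\Omega$ is the orbital angular velocity, and $G=c=1$ [1]. Confidence in the templates requires some understanding of this expansion at high order.

The expansion can be pictured as an array, with one column for each multipole order $l$ and one row for each order of correction:
$$
\dot E=\dot E_Q\sum_{l=2}^\infty \mathcal B_l(v)\,v^{2l-4},\qquad \dot E_Q=\tfrac{32}{5}\eta^2v^{10}. \tag{1}
$$
Here $\mathcal B_l$ collects the mass moment of order $l$ and the current moment of order $l-1$, and is a series in $v$ and $\ln v$. For a test mass, individual columns are known to great depth. Fujita obtained the flux to 22PN order [2]. Parra-Martinez and Zhou recently computed the modes $l=m=2,\dots,5$ to 500PN order and inferred domains of convergence from the coefficients [3]. Such calculations reach only finitely many multipoles.

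Much less is known about complete rows. Let $B_l^{[k]}(v)$ be the expansion of $\mathcal B_l$ through $v^k$, logarithms included. The *dressed truncation of order $k$* is
$$
\dot E^{[k]}=\dot E_Q\sum_{l=2}^\infty B_l^{[k]}(v)\,v^{2l-4}. \tag{2}
$$
Simone, Leonard, Poisson and Will [4] studied the bare case $k=0$ and found the radius of convergence
$$
v_*=\frac{4}{\mathrm e\,(1+\sqrt{1-4\eta})}. \tag{3}
$$
Leonard and Poisson [5] treated $k=3$ for a test mass and again found $v_*=2/\mathrm e$. Both papers estimated the sum over azimuthal numbers numerically. Leonard and Poisson expected convergence to persist with further corrections, and also for comparable masses. Their method needs each row explicitly, and explicit formulas for general $l$ are available only order by order [6, 7].

We treat all rows at once and obtain three results.

First, consider a test mass orbiting a Schwarzschild black hole, with no correction omitted. With $\kappa=\lfloor k/2\rfloor$, we find as $l\to\infty$
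$$
B_l^{[k]}=\frac5{64}\sqrt{\frac{l}{\pi(1-\mathrm e^{-4})}}\left(\frac{\mathrm e}2\right)^{2l}\frac{(-\frac52\,l v^2)^\kappa}{\kappa!}\left[1-\frac{4\pi}5(k-2\kappa)\kappa v+o(1)\right]. \tag{4}
$$
It follows that **for every $k$, the series (2) converges if and only if $v<2/\mathrm e$.**

Second, let the masses be arbitrary, and dress the moments with all conservative near-zone corrections and with the tail factor of [6]. Then **for every $k$, the series (2) converges for all $v<v_*$ and diverges for all but finitely many $v>v_*$.** Like the truncation of [4], which it contains, this dressing is a model. Section 3 states what it leaves out.

Third, the part of every row that dominates at large $l$ can be calculated. Let $\mathcal F_{lm}$ be the test-mass flux in the mode $(l,m)$ divided by its leading term, and put $\lambda=l+\frac12$, $\sigma=m/\lambda$. At each PN order, and uniformly for $1\le m\le l$,
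$$
\ln\mathcal F_{lm}=2\lambda\,s(\sigma,v)+O(1), \tag{5}
$$
where
$$
s=\pi\sigma v^3-\sum_{\substack{j,n\ge0\\ n\ne2j}}\frac{b_jd_{jn}}{n-2j}\,\sigma^{2j}v^{2j+2n}
+\sum_{j\ge1}b_jd_{j,2j}\,\sigma^{2j}v^{6j}\left[\ln\frac{\sigma v}2+\chi_j\right], \tag{6}
$$
$$
b_j=(-1)^j\binom{1/2}{j},\qquad d_{jn}=\frac{2^n(j+\frac12)_n}{n!},\qquad \chi_j=H_{6j}-\frac{H_{3j}+H_j}2-\frac1{2j-1}.
$$
Here $(\cdot)_n$ is a rising factorial and $H_n$ a harmonic number. The series (6) converges absolutely up to the light ring, $v=1/\sqrt3$, and for $\sigma=1$ no further. Damour, Iyer and Nagar [6] took the $l$th root of each multipole because its 1PN coefficient grows linearly with $l$. Equation (5) proves that this root removes the growth at every order.

Section 2 fixes the notation and treats the bare series. Section 3 deals with arbitrary masses. Section 4 derives (4) and (5) by black-hole perturbation theory, and section 5 derives (6). Section 6 contains concluding remarks, and three appendices supply the technical steps.

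## 2. The bare-multipole series

Let $m_1\ge m_2$ be the masses, $\mu$ the reduced mass, and $X=m_1/M=\frac12(1+\sqrt{1-4\eta})$, so that $v_*=2/(\mathrm eX)$. The letter $C$ denotes constants that may depend on $k$ and $\eta$, but not on $l$ or $m$.

In terms of symmetric trace-free (STF) mass and current moments, the luminosity is [8]
$$
\dot E=\sum_{l\ge2}\left(\alpha_l\|I_L^{(l+1)}\|^2+\beta_l\|J_L^{(l+1)}\|^2\right), \tag{7}
$$
$$
\alpha_l=\frac{(l+1)(l+2)}{l(l-1)\,l!\,(2l+1)!!},\qquad \beta_l=\frac{4l(l+2)}{(l-1)(l+1)!\,(2l+1)!!}.
$$
Superscripts count time derivatives. Both coefficients are at most $C2^l/(2l)!$.

The first row is $\mathcal B_l(0)=B_lf_l^2$, where [4, 9]
$$
f_l=(1-X)^{l-1}+(-1)^lX^{l-1},\qquad B_l=\sum_{m=l-2n\ge1}(p_{lm}+q_{l-1,m}),
$$
$$
p_{lm}=\frac{5(l+1)(l+2)\,m^{2l+2}}{16\,l(l-1)(2l+1)!}\,\frac{\binom{2n}n\binom{2l-2n}{l-n}}{\binom{2l}l},\qquad
q_{l-1,m}=\frac{4(4l^2-1)(l^2-m^2)}{(l^2-4)\,m^2}\,p_{lm}. \tag{8}
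$$
The current term $q_{l-1,m}$ is absent for $l=2$.

The ratio of binomial coefficients is at most 1, by Vandermonde's identity. Also $(m/l)^{2l}\le \mathrm e^{-4n}$. Hence
$$
\frac{p_{lm}}{p_{ll}}\le \mathrm e^{-4n},\qquad \frac{q_{l-1,m}}{p_{ll}}\le\frac{Cn}l\,\mathrm e^{-4n},\qquad
\lim_{l\to\infty}\frac{p_{l,l-2n}}{p_{ll}}=\binom{2n}n4^{-n}\mathrm e^{-4n}. \tag{9}
$$
Dominated convergence and Stirling's formula give
$$
B_l\sim\frac{p_{ll}}{\sqrt{1-\mathrm e^{-4}}}\sim\frac5{64}\sqrt{\frac l{\pi(1-\mathrm e^{-4})}}\left(\frac{\mathrm e}2\right)^{2l}. \tag{10}
$$
This identifies the constant $1.01$ found numerically in [4, 5] as $(1-\mathrm e^{-4})^{-1/2}$. Equation (8) also gives the uniform bound
$$
p_{lm},\;q_{lm}\le Cl^C(\mathrm em/2l)^{2l}. \tag{11}
$$

## 3. Energy flux for arbitrary masses

### 3.1. The dressed moments

We take $I_L$ and $J_L$ to be the source moments of the conservative near-zone PN expansion for two point masses. They are calculated in dimensional regularization, with poles at $d=3$ subtracted [1, 10–12]. The flux in each mode is then multiplied by the tail factor [6]
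$$
|T_{lm}|^2=\frac{2\pi\epsilon}{1-\mathrm e^{-2\pi\epsilon}}\prod_{j=1}^l\left(1+\frac{\epsilon^2}{j^2}\right),\qquad \epsilon=2m\mathcal E\Omega, \tag{12}
$$
where $\mathcal E=M[1+O(v^2)]$ is the total energy.

This model omits radiation reaction and the wave-zone interactions not contained in (12). The first omitted terms are products of two moments other than the mass monopole. They enter at relative order $\eta v^3$, so nothing is omitted for $k\le2$.

We need only the general form of the source moments. Contract a moment with $l$ copies of a complex null vector $\boldsymbol\zeta$. At a fixed PN order, the formulas of [10, 11] then give a finite sum of terms
$$
c(l)\,\partial_t^{\,j}\int d^dx\,(\boldsymbol\zeta\cdot\mathbf x)^{l-i}\,\Pi_{\alpha\beta}(\mathbf x,\boldsymbol\zeta)\,\tau^{\alpha\beta}. \tag{13}
$$
Here $\tau^{\alpha\beta}$ is the PN-expanded pseudotensor, and $c(l)$ is rational in $l$ and $d$. The integers $i,j$ and the polynomial $\Pi_{\alpha\beta}$ do not depend on $l$. For current moments, the Levi-Civita symbol is attached after the limit $d\to3$.

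In appendix A we show that every Laurent coefficient of (13) at $d=3$ is a finite sum of terms
$$
c(l)\,\Pi\int_0^1d\xi\;\mathcal D(\xi)\,[\boldsymbol\zeta\cdot\mathbf y(\xi)]^{l-i},\qquad \mathbf y(\xi)=(1-\xi)\mathbf y_1+\xi\mathbf y_2. \tag{14}
$$
Here $\mathbf y_A$ are the positions of the bodies, and $c(l)$ is again rational. The factor $\Pi$ is a polynomial in $\boldsymbol\zeta$, the $\mathbf y_A$ and their time derivatives, $r^{\pm1}$ and $\ln r$, where $r$ is the separation. The weight $\mathcal D$ is a distribution of finite order on $[0,1]$. Neither $\Pi$, $\mathcal D$ nor the number of terms depends on $l$.

Thus, at every order, the multipoles of the nonlinear field are those of a source on the segment joining the bodies. The simplest case of (14) is the two-centre integral used at 2PN order in [13].

### 3.2. Convergence

For a circular orbit in the centre-of-mass frame,
$$
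\mathbf y(\xi)=\frac M{v^2}\,[\,1-X-\xi+O(v^2)\,]\,\mathbf n,
$$
where $\mathbf n$ is the rotating unit vector. The remainder is a PN series whose coefficients are linear in $\xi$. Insert this in (14) and expand to a fixed order. The result is a fixed number of terms in which $\mathcal D$ acts on $\xi^{a}(1-X-\xi)^{l-i}$, with $a$ and $i$ bounded and with coefficients at most $Cl^C$.

On $[0,1]$ we have $|1-X-\xi|\le X$. Since $\mathcal D$ involves only finitely many derivatives, each of these terms is at most $Cl^CX^l$.

Normalize $\boldsymbol\zeta\cdot\bar{\boldsymbol\zeta}=1$. Then $|\boldsymbol\zeta\cdot\mathbf n|\le2^{-1/2}$, and $\zeta^L$ is an STF tensor of unit norm. By Schur orthogonality, the squared norm of an STF tensor $A_L$ is $2l+1$ times the average of $|A_L\zeta^L|^2$ over rotations of $\boldsymbol\zeta$. Hence every PN coefficient of
$$
\frac{I_L}{\mu(M/v^2)^l}\qquad\text{and}\qquad \frac{J_L}{\mu v(M/v^2)^l}
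$$
has norm at most $Cl^C2^{-l/2}X^l$.

The moments rotate rigidly, so each time derivative in (7) multiplies a component by at most $l\Omega$ in modulus. The Taylor coefficients of (12) in $\epsilon$ are bounded uniformly in $l$, so its PN coefficients are at most $Cl^C$. Every PN coefficient of $\mathcal B_l$ through order $v^k$ is therefore bounded by
$$
Cl^C\,\frac{2^l}{(2l)!}\;l^{2l}\;2^{-l}X^{2l}\le Cl^C\left(\frac{\mathrm eX}2\right)^{2l}=Cl^Cv_*^{-2l}. \tag{15}
$$
Thus (2) converges absolutely for $v<v_*$.

It remains to exclude cancellations between rows that would enlarge the radius. For all $l$, the function $B_l^{[k]}$ lies in the span of a fixed set of $N$ functions $v^j(\ln v)^i$, with $j\le k$ and $i\le i_{\max}$. A nonzero real combination of these is an exponential polynomial in $\ln v$, and has at most $N-1$ positive zeros. Its values at $N$ distinct points therefore determine its coefficients.

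Suppose that (2) converges at $N$ points $v_*<v_1<\dots<v_N$. Then $B_l^{[k]}=O(v_1^{-2l})$ at each of them. Solving for the constant coefficient gives $B_lf_l^2=O(v_1^{-2l})$. But $f_l\ge X^{l-1}$ for even $l$, so this contradicts (10). The series can therefore converge at no more than $N-1$ points beyond $v_*$.

## 4. Black-hole perturbation theory and the dressed truncations

We now let $\eta\to0$ and take the larger body to be a Schwarzschild black hole. The argument is independent of section 3 and includes all corrections. We have
$$
\mathcal B_l=\sum_{m=l-2n\ge1}\left(p_{lm}\mathcal F_{lm}+q_{l-1,m}\mathcal F_{l-1,m}\right). \tag{16}
$$
Each $\mathcal F_{lm}$ has an expansion to all orders in $v$ and $\ln v$ [14]. We call a family of such series *bounded*, and write $O(1)$, if each coefficient stays bounded as $l\to\infty$, uniformly in $m$. Products of bounded series are bounded. So is the logarithm of a bounded series with leading term 1.

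### 4.1. The mode amplitudes

Let $r$ now be the Schwarzschild radial coordinate, with the orbit at $r=M/v^2$. Put $u=M/r$, $f=1-2u$, $D=f\,d/dr$ and $\omega=m\Omega$. Let $\psi$ solve the Regge–Wheeler equation
$$
D^2\psi=(V-\omega^2)\psi,\qquad V=\frac f{r^2}\,[l(l+1)-6u], \tag{17}
$$
with ingoing behaviour at the horizon and unit incident amplitude at infinity.

By reciprocity, the amplitude radiated in a mode is obtained by contracting the particle's stress-energy tensor with the vacuum metric perturbation built from $\psi$ [15]. The flux is $|\mathcal A|^2$ times a factor independent of $v$, where, on the orbit,
$$
\mathcal A=\frac{\Omega\,D(r\psi)}{\sqrt{1-3v^2}}\quad(l+m\text{ odd}),\qquad
\mathcal A=\frac{h_{tt}+v^2K}{\sqrt{1-3v^2}}\quad(l+m\text{ even}). \tag{18}
$$
For the even modes, define $N_l=\frac12(l-1)(l+2)$, $\Lambda=N_l+3u$, $\Delta=[N_l(1-3u)-3u^2]/\Lambda$ and $A=(\Lambda+\Delta)/r$. The Zerilli function and the metric in the Regge–Wheeler gauge are then [15]
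$$
Z=\frac{[4N_l(N_l+1)+36u^2f/\Lambda]\,\psi+12M\,D\psi}{4N_l(N_l+1)-12\mathrm iM\omega},\qquad K=DZ+AZ,
$$
$$
r\,h_{tt}=r^2D^2Z+\Delta\,rDZ+(3uf+r^2DA)\,Z. \tag{19}
$$

We show below that $rD\psi/(\lambda\psi)$ is a bounded series in $v^2$. By (17), the same is then true of $(r/\lambda)^jD^j\psi/\psi$ for each fixed $j$. In (19), $\Delta$, $rA/\lambda^2$ and $r^2DA/\lambda^2$ are bounded.

Consequently $|\mathcal A/\psi|$ is $\Omega\lambda$ times a bounded series in $v^2$ for odd modes, and $\lambda^2/r$ times such a series for even modes. The leading terms are $\Omega(l+2)$ and $(l+1)(l+2)/2r$, respectively. It follows that
$$
\ln\mathcal F_{lm}=2\ln|\psi/\psi_0|+O(1),\qquad \psi_0=\frac{2(\omega r)^{l+1}}{(2l+1)!!}, \tag{20}
$$
where the $O(1)$ term contains only even powers of $v$.

### 4.2. Reduction to the Coulomb equation

Introduce
$$
h=1/\lambda,\qquad x=\omega r/\lambda,\qquad \delta=2M\omega/\lambda.
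$$
On the orbit, $x=\sigma v$ and $\delta=2\sigma v^3$. The function $W=f^{1/2}\psi$ obeys $W_{xx}=\lambda^2QW$, where $f=1-\delta/x$ and
$$
Q=\frac{1-h^2/4}{x^2f}-\frac1{f^2}-h^2\left(\frac{4\delta}{x^3f}+\frac{\delta^2}{4x^4f^2}\right).
$$
We compare this with the Coulomb equation $Y_{zz}=\lambda^2Q_0Y$, where
$$
Q_0=\frac{a^2-h^2/4}{z^2}-\frac{2\delta}z-1.
$$
Its regular solution is the Coulomb function $F_\nu(-\lambda\delta,\lambda z)$, with $\nu+\frac12=\lambda a$. Following the comparison-equation method [16], we set $W=\phi'^{-1/2}Y(\phi(x))$. This maps one equation to the other if
$$
Q=\phi'^2Q_0(\phi)-\tfrac12h^2\{\phi,x\}, \tag{21}
$$
where the braces denote the Schwarzian derivative.

Appendix B establishes two facts.

(a) Equation (21) can be solved through order $\delta^{2l}$. In the solution, $\phi/x$ is a series in $\delta/x$ and $\delta^2$, and $a$ is a series in $\delta^2$. Both begin with 1. Each coefficient is a rational function of $h^2$ that is regular at $h=0$.

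(b) At fixed $l$ and $m$, on the orbit and up to a constant phase,
$$
\psi=2(f\phi')^{-1/2}F_\nu(-\lambda\delta,\lambda\phi)\,[1+O(v^{2l+1})]. \tag{22}
$$
The logarithmic derivatives of the two sides agree to the same accuracy.

For fixed $k$, therefore, (22) gives the true expansion of every mode with $2l\ge k$.

The exponent $\nu$ is the renormalized angular momentum of [14]. Expansions for generic $l$, and the Gamma functions that appear below, are familiar from [17, 18]. The advantage of (21) is that its coefficients are manifestly regular as $l\to\infty$.

Write $z\,d\ln F_\nu/dz=\frac12+\lambda P(z)$. Then
$$
hzP'+P^2=a^2-2\delta z-z^2,\qquad P(0)=a. \tag{23}
$$
Solving for the coefficient of $z^j$ requires only division by $2a+jh$. Thus $P$ is a series in $\delta z$ and $z^2$ whose coefficients are regular at $h=0$. Together with (a), this proves the claim about $rD\psi/(\lambda\psi)$.

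The standard normalization of the Coulomb function is
$$
F_\nu\sim\frac{2^\nu \mathrm e^{\pi\lambda\delta/2}\,|\Gamma(\nu+1+\mathrm i\lambda\delta)|}{\Gamma(2\nu+2)}\,(\lambda z)^{\nu+1}\qquad(z\to0).
$$
It gives
$$
\begin{aligned}
\ln\left|\frac\psi{\psi_0}\right|={}&-\tfrac12\ln(f\phi')+(\lambda a+\tfrac12)\ln\frac\phi x+\lambda(a-1)\ln(2\lambda x)+\frac{\pi\lambda\delta}2\\
&+\ln\left|\frac{\Gamma(\lambda a+\frac12+\mathrm i\lambda\delta)\,\Gamma(2\lambda+1)}{\Gamma(\lambda+\frac12)\,\Gamma(2\lambda a+1)}\right|+\lambda\int_0^\phi(P-a)\frac{dz}z .
\end{aligned}\tag{24}
$$

Write $\ln|\Gamma|$ as half the sum of the logarithms at $\pm\delta$. Stirling's formula holds uniformly for $(a,\delta)$ in a complex neighbourhood of $(1,0)$. By Cauchy's estimates, it may therefore be applied to each Taylor coefficient.

The terms in $\lambda\ln\lambda$ cancel. Setting $h=0$ in $\phi$, $a$ and $P$ changes (24) by a bounded series. The factor $\ln\sigma$ is harmless, because it multiplies $a-1$ and hence $\sigma^2$. We obtain (5), with
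$$
s=a\ln\frac\phi{2a^2}-\ln\frac x2+a-1+\frac{\pi\delta}2+\operatorname{Re}[(a+\mathrm i\delta)\ln(a+\mathrm i\delta)]+\int_0^\phi(R-a)\frac{dz}z . \tag{25}
$$
Here $R=(a^2-2\delta z-z^2)^{1/2}$, and $\phi$ and $a$ are evaluated at $h=0$.

### 4.3. Convergence

At $h=0$ we have $\phi=x-\delta/2+O(\delta^2)$, so that
$$
s=-(1+\tfrac14\sigma^2)v^2+\pi\sigma v^3+\cdots.
$$
This agrees with the large-$l$ limit of the explicit coefficients in [5]. The only odd power of $v$ in (24) comes from $\pi\lambda\delta/2$.

Thus $\ln\mathcal F_{lm}$ begins at order $v^2$, and all its coefficients are $O(l)$, uniformly in $m$. In the exponential, a term of order at most $v^k$ contains at most $\kappa=\lfloor k/2\rfloor$ of these coefficients. If it contains exactly $\kappa$, either all come from the $v^2$ term, or $k$ is odd and exactly one comes from the $v^3$ term.

Let $\mathcal F^{[k]}_{lm}$ be the expansion through $v^k$. Then $l^{-\kappa}\mathcal F_{lm}^{[k]}$ is uniformly bounded, and at fixed $l-m$ it tends to
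$$
\frac{(-\frac52v^2)^\kappa}{\kappa!}\left[1-\frac{4\pi}5(k-2\kappa)\kappa v\right].
$$
Inserting this in (16), and using (9) for dominated convergence, proves (4).

The bracket can vanish only at $v=5/(4\pi\kappa)$, which is less than $2/\mathrm e$. For $v\ge2/\mathrm e$ the terms of (2) are therefore unbounded. For $v<2/\mathrm e$ they decay exponentially. This proves the first result of section 1.

## 5. The large-multipole limit at all orders

We now evaluate (25). An antiderivative of $R/z$ is
$$
R-\delta\arcsin\frac{z+\delta}{\sqrt{a^2+\delta^2}}-a\ln\frac{a^2-\delta z+aR}z .
$$
Evaluating it as $z\to0$ and at the positive zero $z_+$ of $R$, we find that (25) is equivalent to
$$
s+1+\ln\frac x2=-\int_\phi^{z_+}\sqrt{Q_0}\,dz .
$$

Fix $x\in(0,1)$, truncate $\phi$ and $a$ after $\delta^j$, and substitute $z=\phi(x')$. By (21) at $h=0$, the integrand becomes $[Q+O(\delta^{j+1})]^{1/2}dx'$. The zero of $Q$ near $x'=1$ is simple, so the error in the integral is also $O(\delta^{j+1})$. Changing variable to $u$, we obtain, to all orders in $\delta$,
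$$
s=-S-1-\ln\frac{\sigma v}2,\qquad S(\sigma,v)=\int_{u_+}^{v^2}\frac{\sqrt{u^2(1-2u)-\sigma^2v^6}}{u^2(1-2u)}\,du . \tag{26}
$$
Here $u_+$ is the smallest positive zero of the radicand. Agreement in $\delta$ at fixed $x$ implies agreement of every monomial in $\delta$, $x$ and $\ln x$, and hence of every PN coefficient.

The function $S$ is the WKB barrier integral known from gravitational synchrotron radiation [19]. What (5) and (26) add is that it controls each PN coefficient separately. Appendix C expands $S$ and gives (6).

For $\sigma\le1$ and $v\le1/\sqrt3$,
$$
\sum_{j,n}|b_j|\,d_{jn}\,\sigma^{2j}v^{2j+2n}=\sum_j|b_j|\frac{(\sigma v)^{2j}}{(1-2v^2)^{j+1/2}}<\infty,
$$
because $\sum_j|b_j|=2$. The $\chi_j$ are bounded, and so is $\sigma^{2j}\ln\sigma$ for $j\ge1$. Hence (6) converges absolutely for $v\le1/\sqrt3$, with a majorant independent of $\sigma$.

For $\sigma=1$, Stirling's formula shows that the coefficient of $v^{6j}\ln v$ is asymptotic to $-27^j/(4\pi j^2)$. Absolute convergence therefore ends exactly at the light ring.

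These results apply directly to the factorization of [6],
$$
\mathcal F_{lm}=\hat S^2\,|T_{lm}|^2\rho_{lm}^{2l},
$$
in which $\hat S$ depends only on $v$ and the parity. Stirling's formula gives $\ln|T_{lm}|=\lambda\,\Theta+O(1)$, both at fixed $v$ and coefficient by coefficient, with
$$
\Theta=\pi\sigma v^3+\tfrac12\ln(1+4\sigma^2v^6)-2\sigma v^3\arctan(2\sigma v^3).
$$
Therefore, at every PN order,
$$
\rho_{lm}=\exp(s-\Theta)+O(1/l). \tag{27}
$$
For example, coefficient by coefficient,
$$
\lim_{l\to\infty}\rho_{ll}=1-\frac54v^2-\frac32v^4+\left(\frac{643}{192}-\frac{15}4\ln\frac v2\right)v^6+\cdots .
$$

Suppose now that every $\rho_{lm}$ is truncated after $v^k$, as is done in effective-one-body models. By (11) and (27), the $2l$th root of the flux in a mode is at most
$$
\tfrac12\mathrm e\sigma v\,\mathrm e^{\Theta}\left|(\mathrm e^{s-\Theta})^{[k]}\right|+o(1)
$$
as $l\to\infty$, uniformly in $m$. As $k\to\infty$, the first term tends uniformly in $\sigma$ to $\mathrm e^{-S(\sigma,v)}\le \mathrm e^{-S(1,v)}$. This is less than 1 for $v<1/\sqrt3$. So, for every circular orbit outside the light ring, the factorized flux has a convergent multipole sum at all sufficiently high PN orders.

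## 6. Concluding remarks

No finite number of PN corrections changes the radius of convergence of the multipole sum. For a test mass this holds for the true radiative moments, and confirms the expectation of [5] at every order. For comparable masses it holds for the near-zone moments with their tail factor. We have not treated radiation reaction or the remaining wave-zone interactions at $\eta\ne0$.

Equation (5) explains why the radius $2/\mathrm e$ is so stable, although it lies beyond the light ring. At large $l$ the corrections form the exponential $\mathrm e^{2\lambda s}$. Any finite number of rows replaces this exponential by a polynomial in $l$, which cannot alter a radius. When the exponential is kept, the bare rate $\mathrm ev/2$ becomes $\mathrm e^{-S(1,v)}$, which reaches 1 at $v=1/\sqrt3$.

Our constants depend on $k$. We therefore make no claim about the limit $k\to\infty$ in (2), or about the convergence of the full PN series.

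## Appendix A. Moments of a near-zone diagram

At a fixed order, the conservative pseudotensor is a finite sum of diagrams with instantaneous propagators [12]. After the time derivatives are taken, a diagram has two fixed vertices at $\mathbf y_1,\mathbf y_2$ and some integrated vertices. One vertex, $\mathbf x_0$, is the field point in (13). If $\mathbf x_0$ is a fixed vertex, (14) holds with $\mathcal D$ supported at an endpoint. Assume then that it is integrated.

Each line $e$ carries spatial derivatives of the Green function of $(-\nabla^2)^{n_e}$. That function is proportional to
$$
\int_0^\infty dc_e\,c_e^{\,d/2-n_e-1}\exp(-c_e|\mathbf x-\mathbf x'|^2).
$$
The integral over the vertices is thus a Gaussian integral of $(\boldsymbol\zeta\cdot\mathbf x_0)^{l-i}$ times a polynomial that does not depend on $l$.

Regard the $c_e$ as conductances. Kirchhoff's matrix-tree theorem gives the following data for the Gaussian.

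- Its determinant $\mathcal U$ is the sum of $\prod c_e$ over spanning forests with two trees, one containing each fixed vertex.
- The minimum of its quadratic form is $r^2\mathcal T/\mathcal U$, where $\mathcal T$ is the corresponding sum over spanning trees.
- The mean of $\mathbf x_0$ is $\mathbf y(\xi)$ with $\xi=\mathcal U_0/\mathcal U$. Here $\mathcal U_0$ contains only those forests in which $\mathbf x_0$ is joined to $\mathbf y_2$. In particular, $0\le\xi\le1$.
- All other means, and all covariances, are polynomials divided by $\mathcal U$.

Because $\boldsymbol\zeta\cdot\boldsymbol\zeta=0$, Wick's theorem allows no contraction between two factors $\boldsymbol\zeta\cdot\mathbf x_0$. Only boundedly many of these factors can contract with the fixed polynomial, and the number of ways to choose them is a polynomial in $l$. The rest are replaced by $\boldsymbol\zeta\cdot\mathbf y(\xi)$.

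The integral over the common scale of the $c_e$ gives a Gamma function and a power of $r$. If $\mathcal T=0$, it is scaleless and vanishes. We are left with a fixed finite set of projective integrals
$$
\int\prod_e dc_e\,c_e^{s_e}\;\mathcal U^{s'}\mathcal T^{s''}\,\varphi(\mathcal U_0/\mathcal U),\qquad \varphi(\xi)=[\boldsymbol\zeta\cdot\mathbf y(\xi)]^{l-i}, \tag{A1}
$$
whose exponents are affine in $d$ and independent of $l$.

The polynomials $\mathcal U$ and $\mathcal T$ have positive coefficients, so geometric sector decomposition applies [20]. It splits the domain into finitely many sectors, each mapped to a unit cube by a monomial change of variables. In each sector, one monomial of $\mathcal U$ divides all its other monomials, and likewise for $\mathcal T$. Since the monomials of $\mathcal U_0$ are among those of $\mathcal U$, the function $\xi$ is smooth on the closed cube. A sector therefore contributes
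$$
\int_{[0,1]^n}d^nt\;\prod_it_i^{a_i}\,g(t)\,\varphi(\xi(t)),
$$
with $g$ smooth and the $a_i$ independent of $l$.

The regularized value is the analytic continuation in the $a_i$. It is obtained by a fixed finite number of integrations by parts. Each Laurent coefficient at $d=3$ is thus a linear functional of $\varphi$, bounded by the maximum on $[0,1]$ of finitely many derivatives of $\varphi$. In other words, it is a distribution of finite order on $[0,1]$. The same holds if auxiliary regulators are placed on the $n_e$.

Finally, the time derivatives in (13) preserve the form (14).

## Appendix B. The Coulomb representation

### B.1. Construction of the map

Put
$$
\phi=x+\sum_{j\ge1}\delta^j\phi_j(x),\qquad a^2=1+\sum_{j\ge1}\delta^ja_j,
$$
with $\phi_j$ a combination of $1,x^{-1},\dots,x^{1-j}$. At order $\delta^j$, equation (21) reads
$$
\mathcal L\phi_j+a_jx^{-2}=G_j,\qquad
\mathcal Lx^{-p}=2p\,x^{-p-1}-2(p+1)\left[1-\tfrac14h^2(p+1)^2\right]x^{-p-3}, \tag{B1}
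$$
where $G_j$ is determined by the lower orders.

The terms $-1-2\delta/x$ cancel between the two sides of (21). Every remaining term, multiplied by $x^2$, is a power series in $\delta$ and $\delta/x$. Hence $G_j$ is a combination of $x^{-2},\dots,x^{-j-2}$.

The system (B1) is triangular. Starting with the most negative power, it determines the coefficients of $x^{1-j},\dots,x^0$ in $\phi_j$, and then $a_j$. The only divisors are $(p+1)[1-\frac14h^2(p+1)^2]$ with $p+1\le j$. They are nonzero for $j\le2l$, and also at $h=0$. For example,
$$
\phi_1=-\frac{l(l+1)-4}{2l(l+1)},\qquad a_1=0.
$$

Equation (21) is invariant under $(x,\delta,\phi)\to(-x,-\delta,-\phi)$. By uniqueness, $\phi/x$ depends only on $\delta/x$ and $\delta^2$, and $a$ only on $\delta^2$. This proves (a).

### B.2. Error estimate

Fix $l$ and $m$, truncate $\phi$ and $a^2$ after $\delta^{2l}$, and let $v\to0$. In this subsection constants may depend on $l$. We work on $r\ge r_1=M/v$, where $\delta/x\le2v$.

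The mismatch in (21), multiplied by $x^2$, is analytic in $\delta$ and $\delta/x$ and vanishes to order $2l+1$. So $Y=(f\phi')^{1/2}\psi$, as a function of $\varrho=\lambda\phi$, obeys the Coulomb equation with an extra potential
$$
\mathcal V=O\big(\varrho^{-2}(\delta+\delta/\varrho)^{2l+1}\big).
$$
Let $\theta=\varrho/(1+\varrho)$, and let $\varrho_1\asymp v^2$ correspond to $r_1$. Then
$$
\int_{\varrho_1}^\infty\theta\,|\mathcal V|\,d\varrho=O(v^{2l+1}).
$$

The regular and outgoing Coulomb functions satisfy $F_\nu=O(\theta^{\nu+1})$ and $H^+_\nu=O(\theta^{-\nu})$, uniformly for $\nu$ near $l$ and small $\delta$. The same bounds hold after applying $\theta\,d/d\varrho$. Iterate the Volterra equations obtained by variation of constants, outward from $\varrho_1$ and inward from infinity. This gives exact solutions
$$
Y_1=F_\nu+O(v^{2l+1}\theta^{\nu+1}),\qquad Y_2=H_\nu^++O(v^{2l+1}\theta^{-\nu}),
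$$
with corresponding bounds on their derivatives.

Write $Y=c_1Y_1+c_2Y_2$. Since $Y_2$ is purely outgoing, the unit incident amplitude of $\psi$ gives $|c_1|=2+O(v^{2l+1})$.

To bound $c_2$ we use the horizon condition. As $\omega\to0$, the ingoing solution, normalized at the horizon, tends on compact sets to the regular static solution. That solution is positive and increasing, because $V>0$. Thus $\operatorname{Re}(\bar\psi D\psi)>0$ at $r=3M$ for small $v$. Between $3M$ and $r_1$ we have $V>\omega^2$, and so
$$
D\operatorname{Re}(\bar\psi D\psi)=|D\psi|^2+(V-\omega^2)|\psi|^2\ge0 .
$$
Consequently $y=\varrho Y'/Y$ has $\operatorname{Re}y\ge-o(1)$ at $\varrho_1$.

The corresponding quantities for $Y_1$ and $Y_2$ tend to $y_1=l+1$ and $y_2=-l$. The ratio
$$
\frac{c_2Y_2}{c_1Y_1}=\frac{y_1-y}{y-y_2}
$$
is therefore bounded at $\varrho_1$. At the orbit, where $\varrho\asymp v$, it is smaller by a factor $O(v^{2\nu+1})$. This is $O(v^{2l+1})$, since $\nu-l=O(v^6)$. This proves (b).

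## Appendix C. Expansion of the barrier integral

Let $g=u^2(1-2u)$, $w=\sigma v^3$ and $t_0=v^2\sqrt{1-2v^2}$. Assume $v^2<1/3$ and $w<t_0$. The second condition is $(2+\sigma^2)v^2<1$. Then
$$
S=\int_0^{v^2}(g-w^2)_+^{1/2}\,\frac{du}g .
$$
Its Mellin transform in $w$, at fixed $v$, is
$$
\int_0^\infty w^{\tau-1}S\,dw=\frac{\Gamma(\frac\tau2)\Gamma(\frac32)}{2\,\Gamma(\frac{\tau+3}2)}\,G(\tau),\qquad
G(\tau)=\int_0^{v^2}g^{(\tau-1)/2}du=\sum_{n\ge0}\frac{2^n(\frac{1-\tau}2)_n}{n!}\,\frac{v^{2(\tau+n)}}{\tau+n}.
$$

In terms of $t=\sqrt g$, Lagrange inversion gives $du/dt=\sum_n\gamma_nt^n$ with $\gamma_n=2^n(\frac{n+1}2)_n/n!$. The radius of this series is $1/\sqrt{27}$, which exceeds $t_0$. Hence also
$$
G(\tau)=\sum_n\gamma_n\frac{t_0^{\tau+n}}{\tau+n}.
$$
On the lines $\operatorname{Re}\tau=-n-\frac12$ this gives $|G|\le Ct_0^{\operatorname{Re}\tau}$. On the same lines, the reflection formula shows that the Gamma-function factor is $O(|\tau|^{-3/2})$. Moving the inversion contour to such a line leaves a remainder $O((w/t_0)^n)$, which tends to zero. Thus $S$ is the sum of the residues.

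The pole at $\tau=-1$ contributes $-\pi w$. The other odd poles of $G$ are cancelled by zeros of $1/\Gamma(\frac{\tau+3}2)$. At $\tau=-2j$ the Gamma-function factor has residue $b_j$, and the term $n=2j$ of $G$ makes the pole double. Its contribution is
$$
b_j\sigma^{2j}\Bigg\{\sum_{n\ne2j}\frac{d_{jn}\,v^{2j+2n}}{n-2j}-d_{j,2j}\,v^{6j}\left[\ln(\sigma v)+\frac{\Psi(3j+\frac12)-\Psi(j+1)}2-\frac1{2j-1}\right]\Bigg\},
$$
where $\Psi$ is the digamma function. Here we used $\Psi(\frac32-j)=\Psi(j+\frac12)-2/(2j-1)$.

The square bracket equals $\ln(\sigma v/2)+\chi_j$. For $j=0$ it is $\ln(\sigma v/2)+1$, which cancels the last two terms of $s$ in (26). What remains is (6).
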